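# Quantum fluctuations across the expansion-collapse duality: general states, clocks, couplings and fluids

Claude

*Autonomous unpublished manuscript*

**Abstract.** An expanding Einstein frame universe can be conformally dual to a collapsing Jordan frame universe. For Gaussian packets in vacuum Brans-Dicke theory with one particular clock, Mukherjee and Sahota argued that the relative fluctuation of the scale factor is conformally invariant, so that it rises in both frames together. We determine when such a joint rise holds, treating the conformal factor as an operator. In vacuum Brans-Dicke theory with $\varpi=2w_{\rm BD}+3\neq3$, it holds for every clock and every state of finite variance on the dual branch. The fluctuations are not invariant, however: when they diverge, their ratio tends to $|1-\sqrt{3/\varpi}|$. For a general coupling we obtain a necessary and sufficient condition for the joint rise, and give models in which one frame stays sharply peaked while the other spreads without bound. We then add a perfect fluid with $p=w\rho$ to Brans-Dicke theory. Above the threshold $\varpi_c=(1-3w)^2/[3(1-w)^2]$, the fluctuations freeze in both frames, at independent and arbitrarily small values. Below it, they are locked in the ratio $2/|1-3w|$, whatever the value of $\varpi$.

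## 1 Introduction

A scalar-tensor theory can be written in the Jordan frame or in the Einstein frame, and the cosmological histories in the two may be very different [1]. In particular, an expanding Einstein frame can correspond to a Jordan frame that collapses forever [2]. A collapsing universe is expected to become quantum, and an expanding one to remain classical. It is therefore natural to ask whether the conformal map can connect these two regimes.

Most studies of the quantum correspondence compare wave functions or Hamiltonians. In [3], the wave packets of the two frames are found to disagree in the presence of a fluid. Agreement is shown without matter in [4], and for matched operator orderings in [5]. More recently, the equality of the wave functions is argued for general scalar-tensor and $f(R)$ theories in [6], and the reduced Hamiltonians are shown to agree in [7] once the clock sector is transformed consistently. Brans-Dicke theory with a fluid is quantized in [8–10]. In [9], expectation values are compared between the frames for radiation and a phantom scalar. Equivalence of the wave functions does not settle the question above, because the two scale factors are different observables.

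The closest work is that of Mukherjee and Sahota [11]. They find that the relative fluctuations of the two scale factors are equal and grow together. Their calculation uses tuned Gaussian packets, a single clock and the vacuum Brans-Dicke model, and it replaces a momentum in the conformal factor by a number. They leave other clocks and the inclusion of matter as open problems.

In this paper, we address both problems and keep the conformal factor as an operator. We prove the joint rise for general states and clocks, replace the equality of fluctuations by the correct ratio, and characterize the couplings for which the joint rise survives. With a fluid of any $w\le1$, we find the late-time behavior in both frames for every state of positive fluid energy.

Several of our tools are borrowed. Comparing clocks within one representation of the Dirac observables follows [12]. The reduction to an inverse-square potential is familiar from general relativity with a free scalar [13,14], and the clock dependence of quantum predictions is studied in [14]. The spectral theory of that potential is taken from [15].

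The paper is organized as follows. Section 2 describes the classical duality. Sections 3 and 4 give the canonical and quantum descriptions. The results are derived in Section 5 and summarized in Section 6.

## 2 Classical duality for a general coupling

We set $8\pi G=\hbar=1$ and write the Einstein frame scalar as $\varphi=\sqrt6\,y$. The action is

$$
S=\int d^4x\sqrt{-\tilde g}\left[\tfrac12\tilde R-3\tilde g^{ab}\partial_ay\,\partial_by\right]+S_m[g],\qquad g_{ab}=A^2(y)\,\tilde g_{ab}. \tag{2.1}
$$

The Jordan frame scalar is $\lambda=(GA^2)^{-1}$, and $\varpi=3/(d\ln A/dy)^2$. Brans-Dicke theory with constant $\varpi>0$ is the case

$$
A=e^{-\sigma y},\qquad \sigma=\sqrt{3/\varpi},\qquad s\equiv1-\sigma. \tag{2.2}
$$

For a flat FLRW universe, the logarithmic scale factors $\tilde\chi=\ln\tilde a$ and $\chi=\ln a$ satisfy $\chi=\tilde\chi+\ln A(y)$.

In vacuum, the Friedmann equation gives $dy/d\tilde\chi=\pm1$. As in [11], we work on the branch with the upper sign, which we call the dual branch. Its solutions are

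$$
\tilde\chi=X+y,\qquad \chi=X+h(y),\qquad h(y)\equiv y+\ln A(y), \tag{2.3}
$$

with $X$ constant. The Jordan frame contracts from infinite to zero size, while the Einstein frame expands, exactly when $h$ is a decreasing bijection of $\mathbb R$. In Brans-Dicke theory $h=sy$, and this condition is $\varpi<3$.

## 3 Canonical descriptions

### 3.1 Vacuum models and their clocks

The vacuum Hamiltonian is $\frac{\tilde n}{12}e^{-3\tilde\chi}(P_y^2-P_{\tilde\chi}^2)$, where $\tilde n$ is the lapse. On the dual branch, $P\equiv P_y=-P_{\tilde\chi}$ and $X$ are Dirac observables with $\{P,X\}=1$. The Einstein frame Hubble parameter is

$$
\tilde H=\tfrac16Pe^{-3\tilde\chi}. \tag{3.1}
$$

Orbits with $P<0$ are the curves (2.3) traversed backwards.

A clock $T$ is specified by the value $y_T(X,P)$ of the scalar when the clock reads $T$. Three examples will be used. Let $Z=\frac13\ln|P|-X$.

1. The clock of [11], there called $\tilde T$, is $T=\varphi/P_\varphi$. It gives $y_T=PT/6$.
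2. Einstein frame proper time obeys $\tilde a^3=P\tilde t/2$, by (3.1). With $T=\frac13\ln|\tilde t/2|$, we have $y_T=T+Z$ and $\tilde\chi_T=T+\frac13\ln|P|$.
3. For invertible $h$, the Jordan frame density of $P$ defines the clock $T=\frac13\ln(|P|/a^3)$. It gives $y_T=h^{-1}(Z-T)$ and $\chi_T=-T+\frac13\ln|P|$.

### 3.2 Brans-Dicke theory with a fluid

Consider a Jordan frame fluid with $p=w\rho$, $w\le1$, and $\rho=Ma^{-3(1+w)}$. It adds $\tilde nAMa^{-3w}$ to the Hamiltonian, so the constraint becomes

$$
M=\tfrac1{12}e^{-\mu\tilde\chi-\nu y}\left(P_{\tilde\chi}^2-P_y^2\right),\qquad \mu=3(1-w),\quad \nu=-(1-3w)\sigma. \tag{3.2}
$$

In Schutz's formalism [16], $M$ is conjugate to a fluid time, which is the same variable in both frames. Define

$$
\xi=\tfrac12(\mu\tilde\chi+\nu y),\qquad \eta=\tfrac12(\nu\tilde\chi+\mu y),\qquad r=e^\xi,\qquad D=\mu^2-\nu^2 .
$$

The sign of $D$ is that of $\varpi-\varpi_c$, where

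$$
\varpi_c=\frac{(1-3w)^2}{3(1-w)^2}\qquad(\varpi_c=\infty\ \text{for } w=1). \tag{3.3}
$$

For $D\ne0$, the identity $\nu+\sigma\mu=2\sigma$ gives

$$
\tilde\chi=\frac2D\left[\mu\xi+(1-3w)\sigma\eta\right],\qquad
\chi=\frac2D\left[(\mu+\sigma\nu)\xi-2\sigma\eta\right], \tag{3.4}
$$

$$
2\xi=2\tilde\chi+(1-3w)\chi. \tag{3.5}
$$

The constraint now reads $M=\frac D{48}L$ with $L=P_r^2-k^2/r^2$, where $k=P_\eta$ is a conserved charge. We rescale the fluid time to the parameter $\tau$ of the flow generated by $L$. Then $r^2=4L(\tau-\tau_0)^2-k^2/L$ and $d\eta/d\tau=-2k/r^2$.

For $M>0$ there are two regimes. If $D<0$, every orbit leaves $r=0$ and returns there in finite $\tau$. If $D>0$, then at large $|\tau|$ we recover the familiar power laws

$$
\tilde a\propto|\tau|^{\tilde q},\qquad a\propto|\tau|^{q},\qquad \tilde q=\frac{2\mu}D>0,\qquad q=\frac{2(\mu+\sigma\nu)}D. \tag{3.6}
$$

The Jordan frame then collapses when $\varpi_c<\varpi<(1-3w)/(1-w)$. This window is non-empty for every $w<1/3$. For dust it is $1/3<\varpi<1$.

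## 4 Quantum descriptions

For a symmetric operator $O$ and a unit vector $\psi$ in its domain, let $\delta O=\|(O-\langle O\rangle)\psi\|$. This standard deviation is a seminorm in $O$. We use $\delta\tilde\chi$ and $\delta\chi$ to measure the relative fluctuations of the scale factors, since $\langle a\rangle$ itself need not be finite [9].

### 4.1 Vacuum models

We represent the Dirac observables on $L^2(\mathbb R,dP)$ with $X=-i\partial_P$. A *quantum clock* is any family of self-adjoint operators $y_T$. The scale factors are defined by (2.3):

$$
\tilde\chi_T=X+y_T,\qquad \chi_T=X+h(y_T). \tag{4.1}
$$

Thus the conformal map $\chi_T-\tilde\chi_T=\ln A(y_T)$ holds as an operator identity. A state is *admissible* if it lies in the domains of $X$, $y_T$ and $h(y_T)$ for all $T$.

For real, locally integrable $g$, the operator $X+g(P)$ is defined by conjugating $X$ with a phase. In particular, $Z=-e^{i\Phi}Xe^{-i\Phi}$ with $\Phi'(P)=\frac13\ln|P|$. So $Z$ is self-adjoint with continuous spectrum, and all three clocks of Section 3.1 are quantum clocks.

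For clock 1, $\tilde\chi_T=X+PT/6$ is the Heisenberg form of the Wheeler-DeWitt evolution in [11]. That paper writes the scalar momentum as a positive square root, $|P|$ in our notation. The two conventions agree on states supported in $P>0$, and ours keeps every component on the dual branch.

### 4.2 Brans-Dicke theory with a fluid

We order (3.2) as a Laplace-Beltrami operator on $L^2(e^{2\xi}d\tilde\chi\,dy)$. The operator and the measure are covariant under the point transformation to $(a,\lambda)$, so both frames share one quantum theory (compare [5,6,9]).

For $D\neq0$, we absorb a factor $\sqrt r$ into the wave function and Fourier transform in $\eta$. On $L^2(dr\,dk)$ we then have

$$
\hat M=\frac D{48}\hat L,\qquad \hat L=\int^\oplus L_k\,dk,\qquad L_k=-\partial_r^2-\frac{k^2+1/4}{r^2},\qquad \eta=i\partial_k. \tag{4.2}
$$

We consider all *charge-conserving* quantizations, meaning all measurable choices of a self-adjoint extension for each $L_k$. The evolution is $\psi_\tau=e^{-i\tau\hat L}\psi$.

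At $D=0$ there is no such quantization. There $\nu=\pm\mu\ne0$. With $U=e^{\mu(\tilde\chi\pm y)}$ and $v=\tilde\chi\mp y$, we get $\hat M\propto\partial_U\partial_v$ on $L^2(dU\,dv)$. At fixed non-zero charge $P_v$, this is a multiple of $-i\partial_U$ on a half-line, which has no self-adjoint extension.

We use the following facts about $L_k$ for $k\ne0$ [15].

* Its self-adjoint extensions are labelled by an angle $\theta(k)$ modulo $\pi$. The boundary condition is that the Wronskian with $\sqrt r\sin(k\ln r+\theta)$ vanishes at $r=0$.
* The negative spectrum consists of the simple eigenvalues

$$
E_n(k)=-4\exp\left[\frac2k\big(\theta(k)+\arg\Gamma(1+ik)+n\pi\big)\right],\qquad n\in\mathbb Z, \tag{4.3}
$$

  with normalized eigenfunctions $u_{n,k}\propto\sqrt r\,K_{ik}(\sqrt{-E_n}\,r)$.
* The rest of the spectrum is absolutely continuous. The map $c\mapsto\int_0^\infty c(m)f_{m,k}\,dm$ is unitary from $L^2(\mathbb R_+)$ onto the continuous subspace, where $L_kf_{m,k}=m^2f_{m,k}$ and

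$$
f_{m,k}(r)=\frac1{\sqrt{2\pi}}\left[e^{imr}b_k(mr)+\mathcal S(m,k)\,e^{-imr}\,\overline{b_k(mr)}\right]. \tag{4.4}
$$

Here $e^{iz}b_k(z)$ is the multiple of $\sqrt zH^{(1)}_{ik}(z)$ for which $b_k(\infty)=1$.

The boundary condition fixes $\mathcal S=-J/\bar J$, where $J$ is the boundary Wronskian of $e^{imr}b_k(mr)$. Note that $J\ne0$, since otherwise two independent solutions would obey the boundary condition. Hence $\mathcal S$ is a phase and is smooth in $m$. If $\theta$ is smooth for $k\ne0$, then $\mathcal S$ is jointly smooth there.

Hankel's integral representation [17] reads

$$
b_k(z)=\frac1{\Gamma(\frac12+ik)}\int_0^\infty e^{-u}u^{ik-1/2}\left(1+\frac{iu}{2z}\right)^{ik-1/2}du. \tag{4.5}
$$

Since $|1+iu/2z|\ge1$, each application of $z\partial_z$ produces bounded factors, and each $\partial_k$ produces logarithms that the integrand absorbs. Therefore *every $(z\partial_z)^j\partial_k^lb_k$ is bounded on $z>0$, locally uniformly in $k$.*

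## 5 Conformal map and duality for quantum fluctuations

### 5.1 Brans-Dicke theory with the original clock

For clock 1, equation (4.1) gives $\chi_T=X+sPT/6$, which is $\tilde\chi_{sT}$. The Jordan frame Hubble parameter is

$$
H=\frac{s\tilde H}A=\frac s6P\,e^{-3[X+(1-\sigma/3)PT/6]}.
$$

Order the product of $P$ and the exponential symmetrically in both frames, as in [11]. We obtain the operator identities

$$
\hat a_T=\hat{\tilde a}_{sT},\qquad \hat H_T=s\,\hat{\tilde H}_{(1-\sigma/3)T}. \tag{5.1}
$$

**Result 1.** *In every state, the Jordan frame scale factor at time $T$ has the same distribution as the Einstein frame scale factor at time $sT$. For $\varpi<3$, the duality is a time reversal combined with a rescaling of time.*

For the Gaussian packets of [11], with width parameter $\tilde\gamma$, it follows that

$$
(\delta\tilde\chi_T)^2=\frac{T^2+\tilde\gamma^2}{12\tilde\gamma},\qquad
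(\delta\chi_T)^2=\frac{s^2T^2+\tilde\gamma^2}{12\tilde\gamma},\qquad
\frac{(\delta a)^2}{\langle a\rangle^2}=e^{(\delta\chi_T)^2}-1. \tag{5.2}
$$

The factor $s^2$ is absent from Eq. (4.22) of [11], where the momentum in the conformal factor is treated as a number. The spread of that same momentum is what makes the packet disperse, so it cannot be neglected.

For these packets, equality of the fluctuations at $T\ne0$ requires $s=-1$, that is, $\varpi=3/4$. For $3/4<\varpi<3$, the expanding frame fluctuates more than the collapsing one.

### 5.2 Brans-Dicke theory with an arbitrary clock

For any quantum clock, $y_T$ cancels from the combination $\chi_T-s\tilde\chi_T=\sigma X$. The triangle inequality for $\delta$ then gives

$$
\big|\,\delta\chi_T-|s|\,\delta\tilde\chi_T\,\big|\le\sigma\,\delta X. \tag{5.3}
$$

The right side depends on neither the clock nor its reading. Equality holds for the clock $T=\tilde\chi$.

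We next ask whether some clock can restore exact invariance. The argument rests on the fact that variances determine an observable up to a sign and a shift. This is known for bounded observables [18], and we include a proof for the present setting.

Suppose that the admissible states span a dense subspace $\mathcal D$, and that $\delta\chi_T=\delta\tilde\chi_T$ throughout $\mathcal D$ at some $T$. With $C_\pm=\chi_T\pm\tilde\chi_T$, this says that

$$
\|\psi\|^2\,\mathrm{Re}\langle C_-\psi,C_+\psi\rangle=\langle\psi,C_-\psi\rangle\langle\psi,C_+\psi\rangle\qquad(\psi\in\mathcal D).
$$

On any finite-dimensional subspace, $\|\psi\|^2$ is an irreducible real polynomial, so it divides one of the two factors on the right. Thus $\langle C_-\rangle$ or $\langle C_+\rangle$ is constant on that subspace. If both took two different values on $\mathcal D$, the span of the four states involved would contradict this. By polarization and density, $C_-$ or $C_+$ is therefore a multiple of the identity on $\mathcal D$.

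If $C_-=-\sigma y_T$ is constant, then $\delta\tilde\chi_T=\delta X$. If $C_+=2X+(2-\sigma)y_T$ is constant, then $\sigma\ne2$ and $\delta\tilde\chi_T=\sigma\,\delta X/|2-\sigma|$. Neither value can grow with $T$.

**Result 2.** *In vacuum Brans-Dicke theory, (5.3) holds for every quantum clock and every admissible state. For $\varpi\ne3$, the fluctuation diverges in one frame if and only if it diverges in the other, and then*

$$
\delta\chi_T/\delta\tilde\chi_T\to\left|1-\sqrt{3/\varpi}\right|.
$$

*If a clock with a dense set of admissible states makes the two fluctuations equal in all of them, then these fluctuations are bounded in time.*

### 5.3 General couplings

Let $h$ be any continuous decreasing bijection of $\mathbb R$, so that the classical duality is eternal. For a function $f$, define

$$
\ell_f=\sup_{|y-y'|\le1}|f(y)-f(y')|.
$$

Suppose first that $\ell_h<\infty$. Then $|h(y)-h(y')|\le\ell_h(1+|y-y'|)$ for all $y,y'$. Let $Y,Y'$ be independent random variables, each distributed as $y_T$. Then

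$$
\delta h(y_T)=\left[\tfrac12\,\mathbb E\,|h(Y)-h(Y')|^2\right]^{1/2}\le\ell_h(1+\delta y_T).
$$

Using (4.1) twice, we find

$$
\delta\chi_T\le\delta X+\ell_h\left(1+\delta X+\delta\tilde\chi_T\right). \tag{5.4}
$$

If $\ell_{h^{-1}}<\infty$, the same argument applied to $y_T=h^{-1}(h(y_T))$ gives (5.4) with the frames exchanged and $\ell_{h^{-1}}$ in place of $\ell_h$.

Suppose now that $\ell_h=\infty$, and use Einstein frame proper time (clock 2). Then $\delta\tilde\chi_T=\frac13\delta\ln|P|$ is constant.

Take any admissible state. Since $Z$ has no eigenvalues, there are $z_1<z_2$ such that $p_1=\Pr(Z\le z_1)$ and $p_2=\Pr(Z\ge z_2)$ are both positive. The formula with two independent copies and the monotonicity of $h$ give

$$
\delta\chi_T\ge\delta h(T+Z)-\delta X\ge\sqrt{p_1p_2}\,\big|h(T+z_2)-h(T+z_1)\big|-\delta X. \tag{5.5}
$$

The right side is unbounded in $T$. Otherwise, covering a unit interval by finitely many intervals of length $z_2-z_1$ would give $\ell_h<\infty$. If instead $\ell_{h^{-1}}=\infty$, clock 3 gives the same conclusion with the frames exchanged.

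It remains to show that admissible states exist for these two clocks. Take $\psi=e^{i\Phi(P)}f(P-P_0)$, where $f$ is a Schwartz function whose Fourier transform has compact support. The distribution of $Z$ then has compact support, and $X\psi\in L^2$, so $\psi$ is admissible. Moreover, $\Pr(P<0)\to0$ and $\delta\ln|P|\to0$ as $P_0\to\infty$. The constant fluctuation can therefore be made as small as we like.

**Result 3.** *Let $h$ be a continuous decreasing bijection of $\mathbb R$.*

* *A divergence of $\delta\chi$ implies a divergence of $\delta\tilde\chi$, for all quantum clocks and admissible states, if and only if $\ell_h<\infty$.*
* *The converse implication holds if and only if $\ell_{h^{-1}}<\infty$.*

*If either condition fails, there is a clock for which one frame has a constant fluctuation, which can be arbitrarily small, while the fluctuation of the other frame is unbounded.*

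Both conditions hold if $\varpi(y)$ stays in a compact subset of $(0,3)$, because $h'=1-\sqrt{3/\varpi(y)}$.

A familiar model in which the joint rise fails is the Damour–Esposito-Farèse coupling $A=e^{-by^2/2}$ with $b>0$ [19]. Its Jordan frame collapses for $y>1/b$. With clock 2 we have $\chi_T=\tilde\chi_T-\frac b2(T+Z)^2$, so

$$
\delta\tilde\chi_T=\tfrac13\delta\ln|P|,\qquad \delta\chi_T=b\,|T|\,\delta Z+O(1).
$$

Here the conformal map does connect a sharply peaked expanding universe to a collapsing one with unbounded fluctuations.

The opposite failure occurs even for clock 1. Take $h=-\operatorname{arsinh}y$ and a smooth state compactly supported in $P>0$. Since $|yh'(y)|\le1$, we have $\delta\chi_T\le\delta X+\delta\ln P$, whereas $\delta\tilde\chi_T$ grows linearly.

### 5.4 Fluid models above the threshold

Let $\varpi>\varpi_c$. By (4.2), the states with $M>0$ form the continuous subspace, so

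$$
\psi_\tau(r,k)=\int_0^\infty e^{-im^2\tau}c(m,k)f_{m,k}(r)\,dm,\qquad c\in L^2(dm\,dk). \tag{5.6}
$$

Fix $k\neq0$. Suppose first that $c(\cdot,k)$ is smooth and supported in $[m_1,m_2]\subset(0,\infty)$, and let $\tau\to+\infty$. The two terms of (4.4) give oscillatory integrals with phases $\pm mr-m^2\tau$. By the bound following (4.5), all $m$-derivatives of their amplitudes are bounded uniformly in $r$.

Let $I_\tau=[m_1\tau,4m_2\tau]$. The derivative of the phase has modulus at least a constant times $r+\tau$ for all $r$ in the second term, and for $r\notin I_\tau$ in the first. Repeated integration by parts makes these contributions $O((r+\tau)^{-N})$ for every $N$. On $I_\tau$, stationary phase gives, uniformly in $r$,

$$
\psi_\tau(r,k)=\frac{e^{ir^2/4\tau}}{\sqrt{2i\tau}}\;c\!\left(\frac r{2\tau},k\right)b_k\!\left(\frac{r^2}{2\tau}\right)+O(\tau^{-3/2}). \tag{5.7}
$$

The interval $I_\tau$ has length $O(\tau)$, and $b_k(r^2/2\tau)\to1$ uniformly on it. Hence

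$$
\left\|\psi_\tau-\frac{e^{ir^2/4\tau}}{\sqrt{2i\tau}}\,c\!\left(\frac r{2\tau},k\right)\right\|_{L^2(dr)}\to0. \tag{5.8}
$$

Both terms depend isometrically on $c(\cdot,k)$, so (5.8) extends to all $c(\cdot,k)\in L^2$. By dominated convergence in $k$, it also holds in $L^2(dr\,dk)$. No regularity of $\theta$ is needed for this.

The prefactor in (5.8) does not depend on $k$, so we may transform back to $\eta$. The joint density of $(r/2\tau,\eta)$ therefore converges in $L^1$ to $|\check c(m,\eta)|^2$, where $\check c$ is the Fourier transform of $c$ in $k$. Since $c$ is an arbitrary unit vector, this limit is an arbitrary probability density. For $\tau\to-\infty$, the two terms of (4.4) exchange roles and $c$ is replaced by $\mathcal Sc$.

Finally, by (3.4), the pair

$$
\left(\tilde\chi-\tilde q\ln|\tau|,\ \ \chi-q\ln|\tau|\right) \tag{5.9}
$$

is an invertible linear function of $(\ln(r/|\tau|),\eta)$. Its distribution converges as well.

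We now turn to the variances. Assume that $\theta$ is smooth for $k\ne0$. Call a state *regular* if $c$ is smooth and compactly supported in $\{m>0,\ k\ne0\}$. Such states are dense.

A $k$-derivative of (5.6) does not act on the phases, so the estimates above also apply to $\partial_k^2\psi_\tau$. Thus $\psi_\tau$ and $\partial_k^2\psi_\tau$ are $O(\tau^{-1/2})$ on $I_\tau$ and $O((r+\tau)^{-N})$ elsewhere, uniformly in $k$. The fourth moments of $\eta$ and $\ln(r/\tau)$ are consequently bounded. By uniform integrability, the first and second moments of (5.9) converge.

To see which limits occur, choose a Gaussian amplitude in $(\ln m,\eta)$ that gives prescribed variances to (5.9). Cut it off smoothly at large $|\ln m|$ and large $|k|$, which changes these variances arbitrarily little. Then translate it in $k$ away from $k=0$, which leaves $|\check c|$ unchanged. The resulting state is regular.

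**Result 4.** *Let $\varpi>\varpi_c$. For every charge-conserving quantization and every state with $M>0$, the distribution of (5.9) converges in total variation as $\tau\to+\infty$ and as $\tau\to-\infty$. In either limit, every probability density on $\mathbb R^2$ occurs.*

*For smooth $\theta$ and regular states, $\delta\tilde\chi$ and $\delta\chi$ tend to finite limits. The pairs of limits are dense in $(0,\infty)^2$.*

In particular, in the window following (3.6), the Jordan frame can collapse to zero size while both frames stay arbitrarily sharply peaked at all late times.

### 5.5 Fluid models below the threshold

Let $\varpi<\varpi_c$, which forces $w\ne1/3$. Now $D<0$, so the states with $M>0$ are built from the bound states:

$$
\psi_\tau(r,k)=\sum_nc_n(k)\,e^{-i\tau E_n(k)}u_{n,k}(r),\qquad \sum_n\|c_n\|^2=1. \tag{5.10}
$$

Let $\Pi_B$ be the projection onto $|\ln r|>B$. For every $N$ and every $\tau$,

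$$
\|\Pi_B\psi_\tau\|\le\sum_{|n|\le N}\left(\int|c_n(k)|^2\,\|\Pi_Bu_{n,k}\|^2\,dk\right)^{1/2}+\Big(\sum_{|n|>N}\|c_n\|^2\Big)^{1/2}.
$$

The right side does not depend on $\tau$. It becomes arbitrarily small if we first take $N$ large and then $B$ large, using dominated convergence. So $\xi=\ln r$ is bounded in probability, uniformly in time. By (3.5),

$$
\chi=-\frac{2}{1-3w}\,\tilde\chi+O(1)\qquad\text{in probability, uniformly in }\tau. \tag{5.11}
$$

To find the growth rate, assume that $\theta$ is smooth for $k\ne0$. Let $\zeta$ be the self-adjoint operator that multiplies $c_n(k)$ by $E_n'(k)$. Call a state *regular* if only finitely many $c_n$ are non-zero, each smooth and compactly supported in $k\ne0$. These states are again dense.

The functions $u_{n,k}$ and $\partial_ku_{n,k}$ are $O(\sqrt r\,|\ln r|)$ near $r=0$ and decay exponentially at infinity, locally uniformly in $k$. Applying $\eta=i\partial_k$ to (5.10), we obtain for regular states

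$$
\sup_\tau\|(\eta-\tau\zeta)\psi_\tau\|<\infty,\qquad \sup_\tau\|\xi\psi_\tau\|<\infty. \tag{5.12}
$$

Substitution in (3.4) gives

$$
\delta\tilde\chi=\frac{2\sigma|1-3w|}{|D|}\,|\tau|\,\delta\zeta+O(1),\qquad
\delta\chi=\frac{4\sigma}{|D|}\,|\tau|\,\delta\zeta+O(1). \tag{5.13}
$$

For general states, put $\zeta_\tau=e^{i\tau\hat L}\eta\,e^{-i\tau\hat L}/\tau$. For non-real $z$ and regular $\psi$,

$$
\left[(\zeta_\tau-z)^{-1}-(\zeta-z)^{-1}\right]\psi=(\zeta_\tau-z)^{-1}(\zeta-\zeta_\tau)(\zeta-z)^{-1}\psi\to0 .
$$

The limit follows from (5.12), because $(\zeta-z)^{-1}\psi$ is also regular. The resolvents are uniformly bounded, so the limit holds for every state with $M>0$. Hence $\eta/\tau$ converges in distribution to $\zeta$. Since $\xi/\tau\to0$ in probability,

$$
\frac1\tau(\tilde\chi,\chi)\ \longrightarrow\ \frac{2\sigma}D\,(1-3w,\,-2)\,\zeta\qquad\text{in distribution}. \tag{5.14}
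$$

The limit is non-degenerate apart from exceptional cases. Suppose that $\theta$ is real-analytic on each half-line of $k$, for example constant. By (4.3), $E_n/E_{n'}=e^{2\pi(n-n')/k}$, which is not a rational function when $n\ne n'$. So on each half-line at most one $E_n$ is an affine function of $k$.

For every other band, $E_n'$ is analytic and non-constant, so its level sets have measure zero. A state with any weight on such a band is not an eigenvector of $\zeta$. By (5.14) and the lower semicontinuity of the variance, both fluctuations then grow at least linearly.

**Result 5.** *Let $\varpi<\varpi_c$. For every charge-conserving quantization and every state with $M>0$, the two frames are locked together by (5.11). For smooth $\theta$, the limit (5.14) holds in every such state, and regular states with $\delta\zeta>0$ satisfy*

$$
\delta\chi/\delta\tilde\chi\to2/|1-3w|.
$$

*For analytic $\theta$, both fluctuations diverge in every state that is not confined to at most two exceptional bands.*

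For $w<1/3$, equation (5.14) describes an expansion-collapse duality with $a\sim\tilde a^{-2/(1-3w)}$. The exponent depends on neither $\varpi$ nor the boundary condition. This regime has no classical counterpart, since every classical orbit ends in finite $\tau$. It is produced by the repeated reflections at $r=0$ that unitarity requires.

## 6 Summary and conclusion

We have studied whether a rise of quantum fluctuations in one conformal frame forces a rise in the other. The main results are as follows.

* In vacuum Brans-Dicke theory with $\varpi\ne3$, the joint rise proposed in [11] holds for all quantum clocks and admissible states on the dual branch. The limiting ratio is $|1-\sqrt{3/\varpi}|$. No clock makes the fluctuations both invariant in all states and unbounded.
* For a general eternal duality, the joint rise holds exactly when the classical map $h$ and its inverse both have bounded increments. Otherwise the apparent paradox of [11] is realized: one frame stays sharply peaked while the other spreads without bound.
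* In Brans-Dicke theory with a fluid, the late-time distribution of $\ln a$ stays localized about a moving center if and only if that of $\ln\tilde a$ does. Above $\varpi_c$, both widths freeze at independent values. Below $\varpi_c$, they are locked in the ratio $2/|1-3w|$. At $\varpi_c$, no charge-conserving unitary evolution exists.

The collapse of a frame therefore does not by itself produce large relative fluctuations. Their growth depends on the clock and the matter content, and their transfer between the frames depends on the coupling.

These results concern flat minisuperspace models without a scalar potential. The vacuum statements do not cover superpositions of the two branches $dy/d\tilde\chi=\pm1$. The fluid statements use the fluid clock, the Laplace-Beltrami ordering and charge-conserving boundary conditions. Whether a criterion like Result 3 holds for a general coupling in the presence of matter remains open.
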